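\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}_2}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\btot}{\beta_{\rm tot}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Symmetric periodic points and the Hofer--Zehnder dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D12, 53D40, 37J12, 37J46}

\begin{abstract}
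We prove the Hofer--Zehnder dichotomy for the symmetric periodic points of reversible Hamiltonian diffeomorphisms. If such a diffeomorphism of $\CP^n$ has more than $n+1$ nondegenerate fixed points on $\RP^n$, then it has infinitely many periodic points on $\RP^n$. The theorem allows degenerate points, counted homologically, and holds for a class of monotone real symplectic manifolds that includes the complete flag manifolds and the monotone toric manifolds of minimal Chern number at least two. The main step is a doubling inequality for the barcode of the real locus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\tau$ be an anti-symplectic involution of a closed symplectic manifold $(M^{2n},\omega)$, with fixed locus $L$. A Hamiltonian diffeomorphism $\varphi$ is \emph{reversible} if
$$\tau\varphi\tau=\varphi^{-1},$$
and a periodic orbit of $\varphi$ is \emph{symmetric} if it is invariant under $\tau$. The symmetric periodic orbits are those that meet $L$ or the fixed locus of the second involution $\varphi\tau$. They are the discrete counterparts of the brake orbits of mechanics.

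Franks \cite{Franks} showed that a Hamiltonian diffeomorphism of $S^2$ has two or infinitely many periodic points. Hofer and Zehnder \cite{HZ} conjectured that in any dimension an excess of fixed points forces infinitely many periodic points. Shelukhin \cite{Shelukhin} proved a homological form of this conjecture for monotone manifolds with semisimple quantum homology, and in particular for $\CP^n$. See also Allais \cite{Allais}, \c Cineli--Ginzburg--G\"urel \cite{CGG} and Bai--Xu \cite{BX}. For a reversible map, none of these theorems says that any of the new orbits is symmetric. In dimension two, the symmetric version of Franks' theorem is due to Kang \cite{Kang}. To our knowledge the corresponding question has been open for every $\CP^n$ with $n\geqslant2$. The study of the symmetric orbits of the iterates is one of the two directions proposed by Bai--Shelukhin--Wang--Xu after their proof of the Arnold--Givental conjecture \cite[\S1.2]{BSWX}.

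In this article we answer the question (cf. theorem \ref{sym:main} and corollary \ref{sym:cor}). For complex conjugation on $\CP^n$ the result reads as follows.
\begin{quotation}
\emph{A reversible Hamiltonian diffeomorphism of $\CP^n$ with more than $n+1$ nondegenerate fixed points on $\RP^n$ has infinitely many periodic points on $\RP^n$.}
\end{quotation}
Nothing is assumed about the iterates of $\varphi$, or about its orbits away from $\RP^n$. A generic diagonal rotation is reversible and has exactly $n+1$ periodic points, so the threshold is sharp.

The general statement is in terms of the number $N(\varphi)$ of points of $L\cap\varphi^{-1}L$, each counted with the dimension of its local Floer homology. If $N(\varphi)$ exceeds the Arnold--Givental bound $b(L)=\dim H_*(L;\F)$, then there is $c>0$ such that
\begin{equation}\label{intro:growth}
N(\varphi^{2^j})\geqslant b(L)+c\,2^j
\end{equation}
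as long as the intersections are finite, and $L$ contains infinitely many periodic points. We prove this when $M$ is simply connected and monotone, $L$ is connected of minimal Maslov number at least $2$, and the quantum homology of $M$ in characteristic two has no nilpotents. Examples are given in \S\ref{sym:examples}. We do not treat non-monotone manifolds, disconnected real loci or minimal Maslov number one.

The plan of the proof is that of \cite{Shelukhin}: the total length of the barcode grows under iteration, while each bar stays bounded. In \S\ref{floer} we recall the filtered Floer homology of $L$. A chord with ends on $L$ cannot be rotated, so the cyclic symmetry used in \cite{Shelukhin} is not available. In \S\ref{double} we use instead the reflection of a chord about its midpoint, and show that doubling a Hamiltonian at least doubles the total length of the bars. In \S\ref{action} we bound the individual bars by means of the action of $FH_*(M)$ on $FH_*(M,L)$. The theorem is deduced in \S\ref{sym}.

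We should say where the methods come from. The product in \S\ref{double} is an anti-holomorphic, open string version of the equivariant pair-of-pants product of Seidel \cite{Seidel} and Shelukhin--Zhao \cite{SZ}. The passage from action windows to total bar length by integration is as in \cite{Allais}. The bound in \S\ref{action} combines arguments of Entov--Polterovich \cite{EP}, Kislev--Shelukhin \cite{KS} and \cite{Shelukhin}. For Reeb chords on real star-shaped hypersurfaces, Gao and Li \cite{GL} recently derived a doubling inequality for ranks from the localization theorem of Seidel--Smith \cite{SS}. They used it to prove a dichotomy for brake orbits under convexity, nondegeneracy and central symmetry assumptions. That localization theorem is for exact Lagrangians, and does not apply here. They also show that a Reeb flow can have infinitely many closed orbits and only finitely many symmetric ones.

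\section{Floer theory of the real locus}\label{floer}

We fix the notation for monotone Lagrangian Floer homology, for which we refer to \cite{Oh, BC, LZ}. All coefficients have characteristic two. The following is in force throughout.

\begin{assumption}\label{floer:assume}
$M$ is simply connected and $[\omega]=2\kappa\, c_1(M)$ with $\kappa>0$. The fixed locus $L$ is nonempty and connected, and its minimal Maslov number $N_L$ is at least $2$.
\end{assumption}

\subsection{Novikov rings}\label{floer:novikov}
A disc $B$ with boundary on $L$ and its image under $\tau$ glue to a sphere $\wt B$, with $\omega(\wt B)=2\omega(B)$ and $c_1(\wt B)=\mu(B)$. Hence $\omega=\kappa\mu$ on $\pi_2(M,L)$, and $N_L\geqslant 2$ whenever the minimal Chern number of $M$ is at least $2$. We put $A=\kappa N_L$.

Call a closed $2$-form $\sigma$ \emph{odd} if $\tau^*\sigma=-\sigma$. Such a form vanishes on $L$, and $\sigma(\wt B)=2\sigma(B)$. Let $\Gamma_L$ be the quotient of $\pi_2(M,L)$ by the classes on which all odd forms vanish, and let $\Gamma_M\subset\Gamma_L$ be the image of $\pi_2(M)$. The map $B\mapsto\wt B$ embeds $\Gamma_L$ in $H_2(M;\Z)/\text{torsion}$, so both groups are free abelian of finite rank. If $\tau^*=-1$ on $H^2(M;\R)$, then $\Gamma_M=H_2(M;\Z)/\text{torsion}$.

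Give $e^B\in\F[\Gamma_L]$ the degree $-\mu(B)$. By inverting the nonzero elements of degree zero in $\F[\Gamma_M]$ and in $\F[\Gamma_L]$, we obtain graded rings
$$\Lambda_M\subset\Lambda_L=\K[q,q^{-1}].$$
Here $\K$ is a field, and $q=e^B$ for a class $B$ of area $A$.

\subsection{Filtered Floer homology}\label{floer:filtered}
Our Hamiltonians vanish near the ends of their time interval, which can be arranged by reparametrization. Let $H:[0,1]\times M\to\R$ have time-one map $\psi$. A \emph{chord} is a trajectory $x$ of $H$ with both ends on $L$. Chords correspond to the points $x(0)$ of $L\cap\psi^{-1}L$. Every chord bounds a half disc $v$ whose remaining boundary lies on $L$. We identify two such cappings if they differ by zero in $\Gamma_L$. The action is
$$a_H(x,v)=-\int v^*\omega+\int_0^1H_t(x(t))\,dt,$$
and the set $\Spec(H)$ of actions is invariant under translation by $A$.

If all chords are nondegenerate, the Floer complex $FC_*(H)$ is a graded free $\Lambda_L$-module with one generator for each chord. Its differential counts the solutions of
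\begin{equation}\label{floer:eq}
\partial_su+J_t(u)\big(\partial_tu-X_{H_t}(u)\big)=0,\qquad u(\R\times\{0,1\})\subset L,
\end{equation}
and lowers the action. The field $\K$ preserves the action filtration, and $q$ lowers it by $A$. For $a<b$ outside $\Spec(H)$ we have the $\K$-vector spaces $FH^{<a}(M,L;H)$ and $FH^{(a,b)}(M,L;H)$, and we write
$$d_H(a,b)=\dim_\K FH^{(a,b)}(M,L;H)<\infty .$$
These spaces are independent of $J$ and do not change under small perturbations of $H$. This defines them for degenerate $H$ too. The rank $r$ of the unfiltered homology $FH_*(M,L)$ over $\Lambda_L$ is independent of $H$.

\subsection{Multiplicities and bars}\label{floer:bars}
Let $y$ be an isolated intersection point of two Lagrangians $L_0$ and $L_1$. We denote by $m(L_0,L_1;y)$ the dimension of their local Floer homology at $y$ over $\F$ (cf. \cite{Floer, GG}). It is invariant under symplectomorphisms and has the following properties.
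\begin{enumerate}
\item The local homology is computed by a complex whose generators are the intersection points near $y$ of any small transverse Hamiltonian perturbation of the pair.
\item If $L_0$ and $L_1$ are the graphs of $df_0$ and $df_1$ in a Darboux chart, it is the local Morse homology of $f_1-f_0$.
\end{enumerate}
When $L\cap\psi^{-1}L$ is finite, we set
$$N(\psi)=\sum_{y\in L\cap\psi^{-1}L}m(L,\psi^{-1}L;y).$$

Suppose that $H$ has finitely many chords, or that $H=0$. In each degree, the persistence module $FH^{<a}(M,L;H)$ is then a finite sum of interval modules, called bars (cf. \cite{UZ, KS}). Multiplication by $q$ translates the bars by $A$. Up to this translation there are $r$ infinite bars and finitely many finite bars. We denote the lengths of the latter by $\beta_1,\dots,\beta_\ell$, and put
$$\btot(H)=\beta_1+\dots+\beta_\ell .$$
By the long exact sequence of a window, $d_H(a,b)$ is the number of bars with exactly one endpoint in $(a,b)$. The homology of a small window around an action value is the sum of the local homologies of the chords that have a capping with this action. Counting the endpoints of the bars modulo $A$, we find
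\begin{equation}\label{floer:count}
N(\psi)=r+2\ell .
\end{equation}
For $H=0$ the spectrum is $A\Z$, and a small window around $0$ has homology $H_*(L;\K)$. In this case \eqref{floer:count} holds with $b(L)$ on the left.

\begin{lemma}\label{floer:integral}
If $c$ is larger than all the $\beta_i$, then
$$\int_0^Ad_H(a,a+c)\,da=rc+2\btot(H).$$
\end{lemma}
{\it Proof:}
We may integrate over $\R$ the contribution of one bar from each translation class. An infinite bar contributes on an interval of length $c$. A bar of length $\beta_i<c$ contributes on two intervals of length $\beta_i$.
\qed

\section{Doubling a Hamiltonian}\label{double}

\subsection{The reflection of chords}\label{double:reflection}
The \emph{double} of $H$ is the Hamiltonian on $[-1,1]\times M$ given by
$$\wt H_t=H_t\quad\text{and}\quad \wt H_{-t}=H_t\circ\tau\qquad\text{for }t\in[0,1].$$
Its flow from time $-1$ to time $1$ is
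\begin{equation}\label{double:flow}
\psi\tau\psi^{-1}\tau .
\end{equation}
The formula $(\iota z)(t)=\tau z(-t)$ defines an involution on the chords of $\wt H$. It extends to cappings and to strips. On these it reverses both the orientation of the domain and the sign of every odd form. It therefore preserves the action and the degree, and commutes with $\Gamma_L$. The chords fixed by $\iota$ are exactly the doubles $\wt x$ of the chords $x$ of $H$, and
$$a_{\wt H}(\wt x)=2a_H(x)$$
for the doubled capping. In particular $2\,\Spec(H)+A\Z\subset\Spec(\wt H)$.

\begin{lemma}\label{double:generic}
After an arbitrarily small perturbation of $H$, all chords of $H$ and of $\wt H$ are nondegenerate.
\end{lemma}
{\it Proof:}
Put $L'=\psi^{-1}L$. Evaluation at $t=0$ identifies the two sets of chords with $L\cap L'$ and $L'\cap\tau L'$. Every small Hamiltonian perturbation of $L'$ comes from a small perturbation of $H$. At a point $y\in L\cap L'$, let $E_\pm$ be the $\pm1$ eigenspaces of $d\tau$, so that $E_+=T_yL$. Then
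\begin{equation}\label{double:tangent}
T_yL'\cap T_y(\tau L')=(T_yL'\cap E_+)\oplus(T_yL'\cap E_-).
\end{equation}
First make $L'$ transverse to $L$, and then make it transverse to $E_-$ at each of the finitely many intersection points. Now $L'$ and $\tau L'$ are transverse near $L$. Near a point outside $L$, a perturbation of $L'$ with small support does not move $\tau L'$. Sard's theorem thus gives transversality there as well.
\qed

\medskip
Until the end of \S\ref{double:constant}, we fix $H$ as in the lemma, and numbers $a<b$ with $2a,2b\notin\Spec(\wt H)$. We also fix a compatible almost complex structure $J^0$ with $\tau_*J^0=-J^0$. \emph{All almost complex structures below are required to equal $J^0$ at the point $z(t)$ at time $t$, for every chord $z$ of $\wt H$.} This does not affect the usual transversality arguments, in which $J$ is perturbed away from the chords.

\subsection{Two complexes over a sphere}\label{double:sphere}
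In general $\iota$-invariant Floer data are not regular. We therefore let the data depend on a point of a sphere $S^k$, on which $\Z_2$ acts freely. In what follows, $O(1)$ denotes a quantity bounded in terms of $H$, $J^0$, $a$ and $b$, \emph{independently of $k$}.

Take a Morse--Smale pair on $\RP^k$ with $k+1$ critical points and lift it to $S^k$. Let $CM(S^k)$ be the Morse complex over $\F$. Choose compatible almost complex structures $J^v_t$, for $v\in S^k$ and $t\in[-1,1]$, which are locally constant in $v$ near the critical points and satisfy
$$J^{-v}_t=-\tau_*J^v_{-t}.$$
We form the Floer complex of this family as in \cite{Hutchings, SS}. Its underlying module is
$$E=FC_*(\wt H)\otimes CM(S^k).$$
The differential counts, up to translation, the isolated pairs $(w,u)$, where $w:\R\to S^k$ is a negative gradient line and $u$ solves \eqref{floer:eq} on $\R\times[-1,1]$ for $\wt H$ and $J^{w(s)}_t$.

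The involution $(w,u)\mapsto(-w,\iota u)$ is free, and a generic equivariant family is regular. Bubbling lowers the index by at least $2$. In the moduli spaces of dimension at most one, it can therefore occur only when $w$ and $u$ are both independent of $s$. There the discs of Maslov index $2$ on the two boundary components cancel, as in the ordinary Floer complex. So $E$ is a filtered complex with a free involution. We denote its quotient by the involution by $\bar E$, and indicate action windows by superscripts.

\begin{lemma}\label{double:upper}
$\dim_\K H_*(\bar E^{(2a,2b)})\leqslant(k+1)\,d_{\wt H}(2a,2b)$.
\end{lemma}
{\it Proof:}
Filter by the Morse index. Each of the $k+1$ graded pieces is a Floer complex of $\wt H$ in the window $(2a,2b)$.
\qed

\medskip
The second complex is the tensor product
$$E'=FC_*(H)\otimes_{\Lambda_L}FC_*(H)\otimes CM(S^k),$$
formed with one regular $J_t$ and filtered by the sum of the actions. It has the free involution $x\otimes y\otimes p\mapsto y\otimes x\otimes(-p)$, with quotient $\bar E'$.

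\begin{lemma}\label{double:square}
We have
$$\dim_\K H_*(\bar E'^{\,(2a,2b)})=k\Big(d_H(a,b)+d_H\big(a+\tfrac A2,\,b+\tfrac A2\big)\Big)+O(1).$$
\end{lemma}
{\it Proof:}
As a filtered complex, $FC_*(H)$ is a direct sum of complexes $\Lambda_Lx$ with $\partial x=0$, and of complexes $\Lambda_Ly\oplus\Lambda_Lx$ with $\partial y=x$ (see \cite{UZ}). These summands correspond to the translation classes of infinite and of finite bars.

In the tensor square, a pair of generators exchanged by the involution gives a copy of $CM(S^k)$ in $\bar E'$, whose homology has dimension $2$. A fixed generator gives a copy of $CM(\RP^k)$, whose homology has dimension $k+1$. So the products of two different summands contribute $O(1)$. A summand of the first kind contributes $k+1$ for each $j\in\Z$ such that $q^jx\otimes x$ lies in the window.

For a summand of the second kind and $j\in\Z$, the elements
$$q^jy\otimes y,\qquad q^jx\otimes y,\quad q^jy\otimes x,\qquad q^jx\otimes x$$
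span an acyclic complex with three action levels. If the window contains both extreme levels, the contribution is zero. If it contains exactly one of them, the contribution is $k+O(1)$. If it contains neither, the contribution is $O(1)$.

Finally, $q^jx\otimes x$ lies in $(2a,2b)$ if and only if $a_H(x)\in(a+jA/2,\,b+jA/2)$, and likewise for $y$. So the coefficient of $k$ is the number of pairs consisting of a summand and an integer $j$, such that this interval contains exactly one endpoint of the corresponding bar. The even $j$ give $d_H(a,b)$, and the odd $j$ give the other term.
\qed

\subsection{The slit strip}\label{double:slit}
Let $\Sigma$ be the strip $\R\times[-1,1]$ cut along $(-\infty,0]\times\{0\}$, as in \cite{AS}. With the coordinate $\sqrt{s+it}$ at the tip of the slit, it is a disc with three boundary punctures. It has two incoming ends, one outgoing end, and the reflection $\rho(s,t)=(s,-t)$.

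Choose almost complex structures $J^v_\zeta$, for $v\in S^k$ and $\zeta\in\Sigma$, with $J^{-v}_\zeta=-\tau_*J^v_{\rho\zeta}$. We require them to equal $J_t$ on the upper incoming end, $-\tau_*J_{-t}$ on the lower incoming end, and $J^v_t$ on the outgoing end. Choose also $1$-forms $Q^v$ on $\Sigma$ with values in $C^\infty(M)$, supported in a compact subset of the interior, with $Q^{-v}=-(\rho\times\tau)^*Q^v$. We consider the pairs consisting of a negative gradient line $w$ and a map $u:(\Sigma,\partial\Sigma)\to(M,L)$ such that
\begin{equation}\label{double:eq}
\big(du-X_{\wt H_t}\otimes dt-\varepsilon X_{Q^{w(0)}}\big)^{0,1}=0\qquad\text{with respect to }J^{w(s)}_\zeta .
\end{equation}
The reflection identifies the Floer complex of the lower incoming end with $FC_*(H)$. For $\varepsilon>0$ and generic data all solutions are regular, and by monotonicity there is no bubbling in dimension at most one. Counting the isolated solutions thus gives an equivariant, $\Lambda_L$-linear chain map
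$$P:E'\to E .$$
A solution with inputs $x$, $y$ and output $z$ has energy
\begin{equation}\label{double:energy}
a_H(x)+a_H(y)-a_{\wt H}(z)+O(\varepsilon).
\end{equation}
The actions in $E'$ and in $E$ lie in finitely many cosets of $A\Z$. For small $\varepsilon$, it follows that $P$ preserves the filtrations. Let $P_0$ be the part of $P$ that does not lower the action.

\subsection{The constant solutions}\label{double:constant}
For $\varepsilon=0$ and a chord $x$ of $H$, the map $u_x(s,t)=\wt x(t)$ solves \eqref{double:eq} for every $w$. The linearized operator $D_x$ at $u_x$ involves the almost complex structure only along $\wt x$, where it is $J^0$. Hence $D_x$ is independent of $w$ and of $k$, and commutes with $\iota$.

\begin{lemma}\label{double:obstruction}
The operator $D_x$ is injective, and $\iota$ acts as $-1$ on its cokernel $O_x$.
\end{lemma}
{\it Proof:}
Trivialize $\wt x^*TM$ by the linearized flow. An element of the kernel becomes an exponentially decaying map $\xi$ from $\Sigma$ to a fixed symplectic vector space, with $\partial_s\xi+J(t)\partial_t\xi=0$. It sends each boundary component into a fixed Lagrangian subspace. By Stokes' theorem,
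$$\int_\Sigma|\partial_s\xi|^2\,ds\,dt=\int_\Sigma\xi^*\omega=0,$$
and so $\xi=0$.

Consider now $D_x$ as an operator from $W^{1,2}$ sections to $L^2$ forms. The Dirichlet integral and the $L^2$ norm of a $1$-form are conformally invariant, so we may use the coordinates $(s,t)$ up to the tip of the slit. Restriction to $t\geqslant0$ identifies the $\iota$-invariant sections with the $W^{1,2}$ sections over $\R\times[0,1]$ that take values in $TL$ on both boundary lines. Indeed, on the line $t=0$ this is the boundary condition for $s<0$, and it is the invariance condition for $s>0$. The invariant $L^2$ forms are likewise identified with all $L^2$ forms on $\R\times[0,1]$.

The invariant part of $D_x$ is therefore the linearization of \eqref{floer:eq} at the constant strip $x$. This operator is invertible because $x$ is nondegenerate. Hence $O_x$ has no nonzero invariant vector.
\qed

\medskip
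Let $o(x)=\dim O_x$, and let $\theta$ be the generator of $H^1(\RP^k;\F)$.

\begin{lemma}\label{double:leading}
The data can be chosen so that, for chords $x$ and $y$ of $H$,
$$P_0(x\otimes y\otimes p)=0\ \text{ if }x\neq y,\qquad P_0(x\otimes x\otimes p)=\wt x\otimes e_x(p).$$
Here $e_x$ is an equivariant endomorphism of $CM(S^k)$ which induces on $H_*(\RP^k;\F)$ the cap product with $\theta^{o(x)}$.
\end{lemma}
{\it Proof:}
By \eqref{double:energy}, the solutions counted by $P_0$ have energy $O(\varepsilon)$. As $\varepsilon\to0$, no sphere, disc or nonconstant strip can split off. So they converge uniformly to a map $(s,t)\mapsto z(t)$, where $z$ is a chord of $\wt H$. The boundary condition on the slit gives $z(0)\in L$. Thus $z=\wt x$ and both inputs are $x$. This proves the first formula, and shows that the remaining solutions are close to $u_x$.

Let $h_x(v)\in O_x$ be the class of $(X_{Q^v})^{0,1}$ along $u_x$. Then $h_x:S^k\to O_x$ is equivariant. By unique continuation, the terms $(X_Q)^{0,1}$ span $O_x$. We can therefore choose $Q$ so that, for every $x$, the restriction of $h_x$ to each intersection $W(p,p')$ of an unstable and a stable manifold is transverse to zero. We identify $W(p,p')$ with the space of gradient lines from $p$ to $p'$ by $w\mapsto w(0)$.

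Since $D_x$ is injective, the implicit function theorem gives, for each $w$ and small $\varepsilon$, a unique map near $u_x$ that solves \eqref{double:eq} modulo $O_x$. After division by $\varepsilon$, the remaining equation is
$$h_x(w(0))+O(\varepsilon)=0 .$$
The error is uniform in $w$, and is $C^1$-small on compact subsets of $W(p,p')$. Isolated solutions occur when $\dim W(p,p')=o(x)$. The rest of the closure of $W(p,p')$ consists of strata of smaller dimension, on which $h_x$ has no zeros. For small $\varepsilon$ the solutions are therefore regular, and correspond bijectively to the points of $W(p,p')\cap h_x^{-1}(0)$. A further small perturbation of the data, making all other solutions regular, does not change this count.

This is the Morse theoretic description of the cap product with the mod $2$ Euler class of the bundle $(S^k\times O_x)/\Z_2\to\RP^k$. By lemma \ref{double:obstruction}, this bundle is a sum of $o(x)$ tautological line bundles. Its Euler class is $\theta^{o(x)}$.
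\qed

\subsection{The doubling inequality}\label{double:inequality}

\begin{prop}\label{double:windows}
For any $H$, and any $a<b$ with $2a,2b\notin\Spec(\wt H)$,
$$d_{\wt H}(2a,2b)\geqslant d_H(a,b)+d_H\big(a+\tfrac A2,\,b+\tfrac A2\big).$$
\end{prop}
{\it Proof:}
The three numbers are unchanged by a small perturbation of $H$, so we may take $H$ as in lemma \ref{double:generic}. Filter the mapping cone of
$$\bar P:\bar E'^{\,(2a,2b)}\to\bar E^{(2a,2b)}$$
by the finitely many action values in the window. A strip of zero energy is constant. So at each action value, both complexes are sums of copies of $CM(S^k)$, one for each pair of exchanged generators, and of copies of $CM(\RP^k)$, one for each fixed generator. The number of copies does not depend on $k$.

The fixed generators are the $q^jx\otimes x$ on one side and the $q^j\wt x$ on the other. By lemma \ref{double:leading}, the map between the corresponding copies of $H_*(\RP^k;\K)$ has kernel and cokernel of dimension at most $o(x)$. Each copy of $CM(S^k)$ has two-dimensional homology. Thus the homology of the cone has dimension $O(1)$. Lemmas \ref{double:upper} and \ref{double:square} now give
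$$(k+1)\,d_{\wt H}(2a,2b)\geqslant k\Big(d_H(a,b)+d_H\big(a+\tfrac A2,\,b+\tfrac A2\big)\Big)-O(1).$$
Divide by $k$ and let $k\to\infty$.
\qed

\begin{corollary}\label{double:total}
If $\wt H$ has finitely many chords, or if $H=0$, then
$$\btot(\wt H)\geqslant2\btot(H).$$
\end{corollary}
{\it Proof:}
For large $c$, lemma \ref{floer:integral} and proposition \ref{double:windows} give
\begin{align*}
2rc+2\btot(\wt H)&=2\int_0^{A/2}d_{\wt H}(2a,2a+2c)\,da\\
&\geqslant2\int_0^Ad_H(a,a+c)\,da=2rc+4\btot(H).
\end{align*}
\qed

\medskip
Applied to $H=0$, this recovers the monotone case of the Arnold--Givental inequality, which is known from \cite{FOOO, BSWX}. We need it in the following form.

\begin{corollary}\label{double:wide}
The Hamiltonian $H=0$ has no finite bars, and $r=b(L)$.
\end{corollary}
{\it Proof:}
The double of $0$ is $0$, so $\btot(0)\geqslant2\btot(0)$. The second claim then follows from \eqref{floer:count}.
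\qed

\section{The action of $FH_*(M)$ and the length of a bar}\label{action}

For a Hamiltonian $G$, let $FH^{<a}(M;G)$ be the filtered Floer homology of its closed orbits, with coefficients in $\Lambda_M$. The PSS isomorphism identifies the unfiltered homology with $QH_*(M;\Lambda_M)$, whose unit has degree $2n$. The spectral invariant $c(\alpha,G)$ is the infimum of the $a$ such that $\alpha$ comes from $FH^{<a}(M;G)$. We write $G\#H$ and $\bar H$ for the Hamiltonians generating the composed and the inverse isotopies, normalized so that $\bar H\#H=H\#\bar H=0$. We use three standard facts.

\begin{enumerate}
\item[(a)] For $G=0$, the space $FH^{<a}(M;0)$ injects into $QH_*(M;\Lambda_M)$. Its image is spanned by the classes $\gamma\, e^B$ with $\gamma\in H_*(M)$ and $-\omega(B)<a$. In particular $c(\alpha,0)\leqslant\kappa d$ for every nonzero $\alpha$ of degree $d$.
\item[(b)] For every $\delta>0$ there are products
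\begin{align*}
FH^{<a}(M;G)\otimes FH^{<b}(M;H)&\to FH^{<a+b+\delta}(M;G\#H),\\
FH^{<a}(M;G)\otimes FH^{<b}(M,L;H)&\to FH^{<a+b+\delta}(M,L;G\#H).
\end{align*}
They are associative and compatible with the inclusions of sublevels. The unit of $FH^{<\delta}(M;0)$ acts by these inclusions, and the first product induces the quantum product. For the module structure see \cite{Albers, HL, BC}, and for its filtered form see \cite{LZ, KS}.
\item[(c)] Let $\alpha\neq0$ have degree $2n$, and let $\delta>0$. By Poincar\'e duality there is a class $\alpha'$ of degree $0$ with $\alpha*\alpha'\neq0$ and $c(\alpha',\bar H)\leqslant-c(\alpha,H)+\delta$ (see \cite{EP, Usher}).
\end{enumerate}

From here on we impose a second condition.

\begin{assumption}\label{action:assume}
The commutative ring $QH_*(M;\F[\Gamma_M])$ has no nonzero nilpotent element.
\end{assumption}

This is weaker than semisimplicity over an algebraically closed field of characteristic two. The latter already fails for $\CP^1$.

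\begin{prop}\label{action:bound}
If $H$ has finitely many chords, then each of its finite bars has length at most $4n\kappa$.
\end{prop}
{\it Proof:}
The localization $QH_*(M;\Lambda_M)$ has no nilpotents either. Its part of degree $2n$ is a finite-dimensional algebra over a field, and hence a product of fields. Let $e_1,\dots,e_h$ be their units. Every nonzero homogeneous element of $e_i*QH_*(M;\Lambda_M)$ is invertible in this factor, because some power of it is a unit of $\Lambda_M$ times a nonzero element of degree $2n$.

Apply (c) to $\alpha=e_i$. The inverse $\gamma$ of $e_i*\alpha'$ has degree $4n$ and satisfies $\gamma*\alpha'=e_i$. By (a) and (b), we get $c(e_i,\bar H)\leqslant4n\kappa+c(\alpha',\bar H)$. Therefore
\begin{equation}\label{action:norm}
c(e_i,H)+c(e_i,\bar H)\leqslant4n\kappa .
\end{equation}

Fix $C>4n\kappa$. By \eqref{action:norm}, we can represent $e_i$ by classes $\xi_i\in FH^{<a_i}(M;H)$ and $\eta_i\in FH^{<b_i}(M;\bar H)$ with $a_i+b_i<C$. The sum of the products $\xi_i*\eta_i$ is the unit in quantum homology. By the injectivity in (a), it is also the unit in $FH^{<C'}(M;0)$ for some $0<C'<C$.

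Now let $z\in FH^{<a}(M,L;H)$ vanish in the unfiltered homology. Then $\eta_i\cdot z$ is a filtered class for the Hamiltonian $0$, and it too vanishes in the unfiltered homology. It is zero by corollary \ref{double:wide}. So the image of $z$ in $FH^{<a+C}(M,L;H)$ is
$$\sum_i\xi_i\cdot(\eta_i\cdot z)=0 .$$
Hence no finite bar is longer than $C$.
\qed

\section{Symmetric periodic points}\label{sym}

Let $\varphi$ be a reversible Hamiltonian diffeomorphism. We do not require it to be generated by a symmetric Hamiltonian. Every power of $\varphi$ is reversible. For $y\in L$ we have $\tau\varphi^ky=\varphi^{-k}y$, and therefore
\begin{equation}\label{sym:periodic}
L\cap\varphi^{-k}L=L\cap\Fix(\varphi^{2k}).
\end{equation}
The same argument applies to tangent vectors. It shows that a nondegenerate fixed point of $\varphi^{2k}$ on $L$ is a transverse point of this intersection.

\subsection{Multiplicities under iteration}\label{sym:local}
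The first lemma plays the role of the Gromoll--Meyer lemma, cf. \cite{GG}.

\begin{lemma}\label{sym:stable}
Let $y\in L$ be a fixed point of $\varphi$ which is isolated in $L\cap\varphi^{-2^j}L$ for all $j$. Then $m(L,\varphi^{-2^j}L;y)$ is constant for large $j$.
\end{lemma}
{\it Proof:}
Put $\psi=\varphi^{2^j}$, $L'=\psi^{-1}L$ and $\nu_j=\dim(T_yL\cap T_yL')$. We have $\tau L'=\psi L$. So $\psi^{-1}$ fixes $y$ and carries the pair $(\tau L',L')$ to the pair $(L,\psi^{-2}L)$. By \eqref{double:tangent},
$$\nu_{j+1}=\nu_j+\dim(T_yL'\cap E_-).$$
Since $\nu_j\leqslant n$, we have $T_yL'\cap E_-=0$ for all large $j$.

Take a Darboux chart at $y$, modelled on $T^*\R^n$, in which $\tau$ is multiplication by $-1$ in the fibers. For large $j$, the germ of $L'$ is the graph of a differential $df$, and that of $\tau L'$ is the graph of $-df$. The multiplicities for $j$ and $j+1$ are the dimensions of the local Morse homologies of $f$ and of $2f$, and these are equal.
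\qed

\begin{lemma}\label{sym:odd}
Let $y\in L$ be a nondegenerate fixed point of $\varphi$ which is isolated in $L\cap\varphi^{-1}L$. Then $m(L,\varphi^{-1}L;y)$ is odd.
\end{lemma}
{\it Proof:}
The anti-symplectic involution $\tau'=\varphi^{-1}\tau$ fixes $y$, and $\tau'L=\varphi^{-1}L$. A vector tangent to both $L$ and $\Fix(\tau')$ at $y$ is fixed by $d\varphi$. So these two Lagrangians are transverse at $y$. As in lemma \ref{double:generic}, perturb $L$ to a Lagrangian $L''$ that is transverse to $\tau'L''$ near $y$. The points of $L''\cap\tau'L''$ near $y$ are permuted by $\tau'$, and exactly one of them is fixed. Thus the local Floer complex has an odd number of generators.
\qed

\subsection{The dichotomy}\label{sym:dichotomy}

\begin{theorem}\label{sym:main}
Let $(M,\omega,\tau)$ satisfy assumptions \ref{floer:assume} and \ref{action:assume}. Let $\varphi$ be a reversible Hamiltonian diffeomorphism such that $L\cap\varphi^{-1}L$ is finite and $N(\varphi)>b(L)$.
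\begin{enumerate}
\item There is $c>0$ such that $N(\varphi^{2^j})\geqslant b(L)+c\,2^j$ for every $j\geqslant0$ for which $L\cap\varphi^{-2^j}L$ is finite.
\item $L$ contains infinitely many periodic points of $\varphi$ whose periods are powers of $2$.
\end{enumerate}
\end{theorem}
{\it Proof:}
Let $H^0$ generate $\varphi$, and let $H^{j+1}$ be the double of $H^j$, reparametrized to the interval $[0,1]$. By \eqref{double:flow} and reversibility, $H^j$ generates $\varphi^{2^j}$. By \eqref{floer:count} and corollary \ref{double:wide}, the hypothesis says that $H^0$ has a finite bar. Thus $\btot(H^0)>0$.

Suppose that $H^j$ has finitely many chords. By \eqref{sym:periodic}, so do $H^0,\dots,H^{j-1}$. Corollary \ref{double:total} gives
$$\btot(H^j)\geqslant2^j\btot(H^0).$$
By proposition \ref{action:bound}, $H^j$ has at least $2^j\btot(H^0)/(4n\kappa)$ finite bars up to translation. With \eqref{floer:count}, this proves (1) for $c=\btot(H^0)/(2n\kappa)$.

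Suppose that (2) fails. By \eqref{sym:periodic}, all the sets $L\cap\varphi^{-2^j}L$ are then finite. For $j$ at least some $j_0$, they all equal one finite set, which is fixed pointwise by $\varphi^{2^{j_0}}$. Lemma \ref{sym:stable}, applied to $\varphi^{2^{j_0}}$, shows that $N(\varphi^{2^j})$ is constant for large $j$. This contradicts (1).
\qed

\begin{corollary}\label{sym:cor}
Under assumptions \ref{floer:assume} and \ref{action:assume}, let $\varphi$ be any reversible Hamiltonian diffeomorphism.
\begin{enumerate}
\item If $\varphi$ has more than $b(L)$ nondegenerate fixed points on $L$, then it has infinitely many periodic points on $L$.
\item If $\varphi$ has finitely many periodic points on $L$, then $N(\varphi^k)=b(L)$ for all $k\geqslant1$.
\item Suppose that the fixed points on $L$ of all the iterates of $\varphi$ are nondegenerate. Then $L$ contains either exactly $b(L)$ periodic points, all of period $1$ or $2$, or infinitely many. In the second case, the number of those of period at most $T$ grows at least linearly in $T$.
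\end{enumerate}
\end{corollary}
{\it Proof:}
In (1) we may assume that $L\cap\varphi^{-1}L$ is finite, by \eqref{sym:periodic}. Then $N(\varphi)>b(L)$ by lemma \ref{sym:odd}, and the theorem applies.

In (2), we have $N(\varphi^k)\geqslant b(L)$ by \eqref{floer:count} and corollary \ref{double:wide}. The theorem, applied to $\varphi^k$, excludes strict inequality.

In (3), $N(\varphi^k)$ is the cardinality of $L\cap\Fix(\varphi^{2k})$. If it equals $b(L)$ for every $k$, then all these sets coincide with $L\cap\Fix(\varphi^2)$. Otherwise, apply part (1) of the theorem to some $\varphi^k$ with $N(\varphi^k)>b(L)$. For each $j$ it gives at least $c\,2^j$ points of period at most $2^{j+1}k$.
\qed

\subsection{Examples}\label{sym:examples}

\begin{prop}\label{sym:list}
Assumptions \ref{floer:assume} and \ref{action:assume} hold for the following manifolds, with a monotone K\"ahler form and the standard complex conjugation:
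\begin{enumerate}
\item toric Fano manifolds of minimal Chern number at least $2$, such as $\CP^n$ and $(\CP^1)^n$;
\item the manifolds of complete flags in ${\mathbb C}^m$;
\item the Grassmannians of $l$-planes in ${\mathbb C}^m$, for odd $m$.
\end{enumerate}
\end{prop}
{\it Proof:}
These manifolds are simply connected and have minimal Chern number at least $2$. Their real loci are connected, and $\Gamma_M=H_2(M;\Z)$. Write $R=QH_*(M;\F[\Gamma_M])$. It remains to see that $R$ has no nilpotents.

(1) Let $x_1,\dots,x_d$ be the classes of the toric divisors. They generate $R$ over $\F[\Gamma_M]$ and satisfy $n$ independent linear relations. By Batyrev's relations (see \cite{MT}), they are invertible, and
$$e^B=\prod_ix_i^{\,x_i\cdot B}\qquad\text{for all }B\in H_2(M;\Z).$$
These relations, with denominators cleared, hold over $\Z$ because the homology has no torsion. Invertibility over $\Z$ follows by taking $B$ with all $x_i\cdot B>0$. So $R$ is a quotient of a localization of a polynomial ring over $\F$ in $d-n$ variables. On the other hand $R$ is free of finite rank over $\F[\Gamma_M]$, so its Krull dimension is $d-n$. The quotient map is therefore an isomorphism, and $R$ is a domain.

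(2) By \cite{GK, CF}, $R$ is obtained from $\F[x_1,\dots,x_m,q_1^{\pm1},\dots,q_{m-1}^{\pm1}]$ by imposing $p_m(\lambda)=\lambda^m$, where
$$p_0=1,\qquad p_1=\lambda+x_1,\qquad p_{i+1}=(\lambda+x_{i+1})p_i+q_ip_{i-1}.$$
The Euclidean algorithm, started from $\lambda^m$ and the monic polynomial $p_{m-1}$, recovers all the $x_i$ and $q_i$. This identifies $R$ with a localization of the polynomial ring in the $m-1$ coefficients of $p_{m-1}$. So $R$ is a domain.

(3) The presentation of \cite{ST} says that $R$ is the universal $\F[q^{\pm1}]$-algebra over which $\lambda^m+q$ is a product of monic polynomials of degrees $l$ and $m-l$. For odd $m$, this polynomial has invertible discriminant. So $R$ is \'etale over $\F[q^{\pm1}]$, and has no nilpotents.
\qed

\medskip
Since $b(\RP^n)=n+1$, part (1) of corollary \ref{sym:cor} gives the statement about $\CP^n$ in the introduction.

\begin{remark}\label{sym:other}
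Assumption \ref{action:assume} was used only to bound the lengths of the finite bars independently of $H$. Kislev and Shelukhin \cite{KS} prove such a bound over $\F$ for the sphere $S^n$ in the complex quadric, and for ${\mathbb{HP}}^n$ in the Grassmannian of $2$-planes in ${\mathbb C}^{2n+2}$. Both are real loci. Theorem \ref{sym:main} and corollary \ref{sym:cor} therefore hold for them too.
\end{remark}

\end{document}
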